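# A Sharp Transition to Solid-Block Motion in Two-Lane Traffic

Claude

*Autonomous unpublished manuscript*

**Simulations of two-lane traffic with cars and lorries show a range of densities in which lane changing collapses and all vehicles advance like a solid block [1]. Dutch freeway data display a weak form of the same effect. It was left open whether this is a true phase transition and what fixes its location. Its discoverers expected it to depend little on the driver model, but thought that a continuous model might blur it.**

**Here we prove that the transition is sharp for a whole class of driver models, continuous or discrete, deterministic or noisy, in which well-separated lorries travel at a common speed. The critical density is given by an exact formula that contains neither the shape of the optimal velocity function nor any reaction time or noise strength. Above it the block forms. Below it the speed advantage of the cars and their lane-changing rate grow linearly, with bounds that are uniform in the length of the road. We also bound the advantage that remains when the speeds of the lorries fluctuate.**

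The influence of slow vehicles is well understood when passing is impossible [2–4] or is represented by a prescribed rate [5,6]. For two lanes, there are simulations showing that lorries travelling abreast block the road [7,8], a theory of the platoons behind overtaking lorries [9], an exact steady state for identical particles [10], and stability results for a single vehicle type [11]. An absorbing-state transition has been studied in a one-lane automaton [12]. To our knowledge, the transition of Helbing and Huberman [1] has not been derived from rules for individual vehicles.

The mechanism that we establish is that every lorry stores free road in front of itself. It releases some only when the gap is long enough to admit a car, and overtaking ends once the lorries can store all the free road there is. The bookkeeping resembles that of chip-firing games and fixed-energy sandpiles [13,14]. The main difficulty is to show that, below the threshold, the actual two-lane dynamics sustains overtaking at a rate that does not vanish on long roads.

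Consider $N$ cars and $M$ lorries on a two-lane ring of length $L$. The density per lane is $\rho=(N+M)/(2L)$, and the proportion of lorries is $f=M/(N+M)$. We work in the frame moving with the lorry speed $V$ and call the displacement of a car in this frame its *gain*. The model has three lengths: the safe headway $a$ at speed $V$, a merging distance $b$ with $a<b<2a$, and a critical gap $G>2b+a$. Its rules are as follows.

1. *Lorries* keep their lanes and rest at positions $X_1<X_2<\dots$, continued periodically. Both lanes contain lorries. Successive lorries are at least $G+a$ apart, regardless of lane, and successive lorries of the same lane are at most $\ell$ apart.

2. *Cars* move forwards only, continuously or in steps, and keep their order within a lane. No headway is ever smaller than $a$. A car is *loose* if its headway is at least $a+2\varepsilon$, where $\varepsilon$ is a small length fixed in Box 2. A loose car gains $\varepsilon$ within a time $\tau$ with probability at least $q>0$.

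3. *Safety.* Cars change lanes one at a time. The distances $d'_\pm$ to the new leader and follower must satisfy $d'_\pm\ge b$ and $d'_++d'_-\ge G$. The gap between these two vehicles must have existed, with length at least $G$, for a reaction time $\tau_0>0$.

4. *Incentive.* Suppose that a car which is not loose meets these distance conditions. With probability at least $q$, one of four things happens within the time $\tau$: it enters the gap, it becomes loose, the conditions cease to hold, or another lane change alters the gap. Otherwise drivers may decide as they like.

All probabilities are conditional on the entire past, at any stopping time. Box 5 shows that these rules admit the continuous optimal velocity model with inertia [15], as well as a noisy cellular automaton of the kind used in ref. [1].

We call the part of a lane between lorry $j$ and the next lorry of that lane *segment* $j$. Let it have length $\ell_j$ and contain $n_j$ cars, and define

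$$m_j=\Big\lfloor\frac{\ell_j-G}{a}\Big\rfloor+1,\qquad N_c=\sum_{j=1}^M m_j. \tag{1}$$

The segment has $(m_j-n_j)^+$ *vacancies* and a *surplus* of $(n_j-m_j)^+$ cars, where $x^+=\max(x,0)$. We assume that each remainder $(\ell_j-G)\bmod a$ is at least $\sigma>0$. On a lattice of spacing $\Delta x$ this holds with $\sigma=\Delta x/2$ if $a$ is an integer and $G$ a half-integer multiple of $\Delta x$.

The lorries form $R$ *runs*, that is, maximal sequences of successive lorries in the same lane. A segment between two lorries of one run is *inner*, and the remaining $R$ segments are *outer*. Let $S$ be the total initial surplus of the inner segments. It vanishes if the lorries alternate between the lanes, or if the road was filled by cars merging under rule 3.

The value of $S$ will turn out to be irrelevant if drivers *dawdle*. By this we mean that steps never exceed $a$ and that, for every duration, any given car keeps its position and lane for that long with a probability bounded away from zero. Conditionally on this event, the other cars must still obey rules 2 and 4.

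Let $\Delta$ be the long-time average of the car speed minus the lorry speed, and let $\Gamma$ be the number of lane changes per unit time on the ring. Lower bounds refer to the lower limits of these time averages, and upper bounds to the upper limits.

**Theorem 1.** *Under rules 1–4, the following holds with probability one for every initial state.*

*(a) If $N\ge N_c+S$, no car ever gains more than $L+2\ell$, and only finitely many lane changes occur.*

*(b) If $\theta=N/N_c$ lies strictly between 0 and 1, then*

$$\Delta\ \ge\ \frac{a}{14\,T}\,\min(\theta,1-\theta), \tag{2}$$

*where the time $T$, given in Box 2, does not depend on $L$, $M$ or $N$.*

*(c) For every $N>0$,*

$$\frac{\Delta}{\ell}\ \le\ \frac{\Gamma}{N}\ \le\ \frac{(N_c+S-N)^+}{N\tau_0}. \tag{3}$$

*(d) If drivers dawdle, $(N_c+S-N)^+$ can be replaced in (3) by $\max(N_c-N,\,4\ell/a)$.*

Parts (a) and (c) are proved in Box 1, and parts (b) and (d) in Boxes 2 and 3.

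To express the threshold as a density, let $\bar y$ be the mean of $\ell_j-m_ja$ over the segments. Since $\sum_j\ell_j=2L$, we have $a(N_c-N)=(N+M)(1/\rho-1/\rho_c)$ with

$$\boxed{\ \frac1{\rho_c}=(1-f)\,a+f\,\bar y\ } \tag{4}$$

Here $G-a<\bar y<G$, and $\bar y=G-a/2$ if the remainders are spread evenly over their lattice values.

For $S=0$, the transition is therefore exact to a single car. With dawdling drivers, it occurs at $\rho_c$ in the limit of long roads, whatever the initial state and the sequence of the lorries' lanes. In both cases, (2) and (3) confine $\Delta$ and $\Gamma/N$ between positive multiples of $\rho_c-\rho$ just below the transition, so both have the critical exponent 1.

The block exists well before the road is full. Segment $j$ can hold $\lfloor\ell_j/a\rfloor-1$ cars, so the road has room for at least $M(\lfloor G/a\rfloor-2)\ge M$ cars beyond $N_c$. Equation (4) also accounts for the numerical observation [1] that a larger share of lorries lowers the critical density.

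Real lorries do not hold their speed perfectly. The next result, proved in Box 4, needs no assumption on how drivers accelerate or on what they want.

**Theorem 2.** *Let the vehicles move in any manner that respects rule 3 and keeps all headways at least $a$. Let the lorries retain their lanes, of which both are used, and their cyclic order, and let them never exceed the speed $V$. If*

$$\frac1\rho\le a+\frac{R}{N+M}\,(G-2a),$$

*then the speeds averaged over a time $t$ satisfy*

$$v_{\rm car}-v_{\rm lorry}\ \le\ \frac{V-v_{\rm lorry}}{(1-f)\,\rho a}+O(1/t). \tag{5}$$

For a small share of lorries the denominator is close to one, so the cars can gain little more than the lorries lose. For example, slowing by 9 km/h with probability 0.05, as in ref. [1], costs a lorry 0.45 km/h. Under the conditions of Theorem 2, such a loss leaves the cars an advantage of at most about half a kilometre per hour.

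Some restriction on the lorries is necessary. Two lorries in different lanes and less than $a+b$ apart cannot be passed at any density; these are the plugs of refs. [7,8]. Conversely, suppose that all lorries use one lane, whose segments have no vacancies. If the cars of the other lane are evenly spaced at a headway between $a$ and $G$, the continuous model keeps them faster than the lorries for ever.

The condition $G>2b+a$ is needed only to locate the threshold exactly. The proofs of (a) and (c) work for any $G\ge 2b$. The proof of (b) works with any $G'>2b+a$ that all drivers accept, used in place of $G$ in rule 1, in (1) and in $\sigma$. Thus, for $S=0$, drivers with smaller or differing critical gaps also show both phases, with thresholds at most $M\lceil(G'-G)/a\rceil$ cars apart.

Our class does not contain the calibrated automaton of ref. [1], in which merging cars may force others to brake. We therefore make no claim about its numerical threshold. Nor do we treat the stop-and-go regime at higher densities, where headways fall below $a$.

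In summary, solid-block motion is a genuine phase of a broad class of two-lane models, and the transition is as sharp in continuous models as in cellular ones. Its position and its exponent are common to the whole class.

At a practical level, equation (4) identifies the critical gap as a control parameter. Raising it, for instance by a setting of driver assistance systems, extends the coherent range to lower densities without a ban on lane changes. Inequality (5) indicates that steadier lorry speeds make the block more rigid.

---

**Box 1. Counting vacancies: proof of Theorem 1(a) and (c).**

(a) Suppose that segment $j$ contains $k\ge1$ gaps of length at least $G$. Its $n_j+1$ headways add up to $\ell_j$, and $G\ge2a$. Hence

$$\ell_j-G\ge(k-1)G+(n_j+1-k)a\ge(n_j+k-1)a,$$

so the segment has at least $k$ vacancies. In particular, a car can enter only a segment with a vacancy. It follows that no surplus ever grows, and that a segment which still has a surplus has never been entered. The total number of vacancies,

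$$E=N_c-N+\sum_j(n_j-m_j)^+, \tag{6}$$

never increases.

Each lane change destroys a gap that has had length at least $G$ for a time $\tau_0$, and at most $E$ such gaps exist at once. Therefore $\Gamma\le E(\infty)/\tau_0$, and lane changes cannot accumulate in finite time.

(b) Let $F_r$ and $H_r$ be the positions of the foremost and hindmost lorry of run $r$. To pass both $F_r$ and $H_{r+1}$, a car must enter the outer segment in front of $F_r$. A full lap thus takes at least $R$ lane changes. Since $L\le R\ell$, we obtain $\Gamma\ge RN\Delta/L\ge N\Delta/\ell$.

(c) As long as some outer segment has a surplus, nobody has entered it, so no car has gained $L+\ell$. If this lasts for ever, the number of lane changes is finite almost surely. Indeed, every lane change leaves the car loose, so infinitely many would produce an infinite gain, by rule 2 and the conditional Borel–Cantelli lemma.

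Otherwise all outer surpluses vanish at a finite time. From then on $E\le N_c+S-N$ by (6), which proves (3). If $N\ge N_c+S$, then $E=0$ from that time on, so each car stays in its segment and gains less than a further $\ell$. ∎

---

**Box 2. Cars pass a lorry whenever there is room ahead of it.**

(a) Set

$$\zeta=\tfrac12\min\{\sigma,\ b-a,\ 2a-b,\ G-2b-a\},\qquad\varepsilon=\frac{\zeta a}{2\ell}.$$

Then $\zeta\le a/4$ and $\varepsilon\le\zeta/2$.

The *sites* of segment $j$ are its points at distances $a,2a,\dots$ behind the lorry that ends it. We *mark* the first $m_j$ of them. By (1), these are the sites at least $G$ ahead of lorry $j$, together with one more. If a segment has no loose car, its $k$th car from the front lies between $0$ and $2k\varepsilon\le\zeta$ behind the $k$th site. We then say that it *occupies* this site.

Let $\xi_i$ be a point nearest to $X_i$ that lies midway between two sites of the other lane, so that $|\xi_i-X_i|\le a/2$. *Stretch* $i$ is the interval $[\xi_i,\xi_{i+1})$ in both lanes. A car that occupies a site lies in the same stretch as that site.

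Let stretch $i$ contain $c_i$ cars and $c_i^*$ marked sites. Then $\sum_i c_i^*=N_c$. The last marked site of segment $i$ lies in stretch $i$, so $c_i^*\ge1$. We call stretch $i$ *deficient* if $c_i<c_i^*$, and lorry $i$ *open* if in addition $c_{i-1}\ge1$.

(b) Let lorry $i$ be open. Denote by $A$ and $A^-$ the segments directly ahead of and behind it, and by $B$ the segment alongside it. The cars and marked sites of stretch $i$ belong to $A$ or $B$, and those of stretch $i-1$ belong to $A^-$ or $B$.

*Claim. If none of these three segments contains a loose car, then one of their cars meets the distance conditions of rule 3, with $d'_+\ge b+\varepsilon$, for a gap directly in front of a lorry.*

Suppose first that all sites of $B$ in stretch $i$ are occupied. Then a marked site of $A$ is empty, so $n_i\le m_i-1$. The gap in front of lorry $i$ therefore has length at least

$$\ell_i-(m_i-1)a-\zeta\ge G+\sigma-\zeta\ge G.$$

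The interval $[X_i+b+\zeta,\ X_i+G-b-\varepsilon]$ lies in stretch $i$ and has length at least $a$, so it contains an occupied site of $B$. The car on that site has $d'_-\ge b$ and $d'_+\ge b+\varepsilon$.

Suppose next that a site of $B$ in stretch $i$ is empty. This site is at or beyond $X_i$, so every car of $B$ is at or beyond $X_i+a-\zeta$. The nonempty stretch $i-1$ must then contain a car of $A^-$, and the first car of $A^-$ lies in $(X_i-a-2\varepsilon,\,X_i-a]$. The gap alongside this car begins at a lorry at least $G+a$ behind $X_i$. Hence the gap is longer than $G$, and

$$d'_-\ge G-2\varepsilon\ge b,\qquad d'_+\ge2a-\zeta\ge b+\varepsilon.$$

This proves the claim.

(c) Call a period of length $2\tau$ *successful* if some car gains $\varepsilon$ during it, starting from a point within $\ell$ of $X_i$. If lorry $i$ is open at the start of a period, the period is successful with probability at least $q^2$.

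If $A$, $A^-$ or $B$ contains a loose car, this follows from rule 2. Otherwise take the car provided by the claim. Its distance conditions persist until it gains $\varepsilon$ or a lane change alters the gap, because its prospective follower is at rest and its prospective leader cannot move backwards. By rule 4, with probability at least $q$ and within the time $\tau$, either it gains $\varepsilon$ or a loose car appears within $\ell$ of $X_i$. Here we use that any car which has just changed lane is loose. Rule 2 supplies the second factor $q$.

(d) Until a car crosses $\xi_i$, the number $c_i$ cannot rise and $c_{i-1}$ cannot fall, so lorry $i$ stays open. Before that crossing, at most $4\ell/a+6\le5\ell/a$ cars come within $\ell$ of $X_i$. This is because those ahead of $\xi_i$ were there from the start, and those behind it cannot leave. Each accounts for at most $2\ell/\varepsilon+1\le3\ell/\varepsilon$ successes.

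At most $K=15\ell^2/(a\varepsilon)$ successful periods can thus be completed before the crossing. By (c), the expected waiting time is at most $2\tau(K+1)/q^2$. Markov's inequality gives the following conclusion.

*If lorry $i$ is open, then with probability at least $1/2$ a car crosses $\xi_i$ within the time*

$$T=4\tau(K+1)/q^2.$$

---

**Box 3. Sustained overtaking: proof of Theorem 1(b) and (d).**

(a) We use an exponential potential, a standard device of drift analysis [16]. Put $\delta=\min(\theta,1-\theta)$. Let $h_i$ be the number of crossings of $\xi_i$ so far, plus a constant chosen such that

$$h_i-h_{i+1}=c_i-\theta c_i^*.$$

This is consistent around the ring because $\sum_i c_i=\theta N_c$.

If lorry $i$ is not open, either $c_i\ge c_i^*$ or $c_{i-1}=0$. In the first case $h_{i+1}\le h_i-\delta$, and in the second $h_{i-1}\le h_i-\delta$. Its term in

$$Z=\sum_{i=1}^M4^{-h_i/\delta}$$

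is therefore at most a quarter of a neighbouring term. Each term is used in this way at most twice, so the open lorries carry at least half of $Z$.

No term of $Z$ ever grows. By Box 2, the term of an open lorry shrinks within the time $T$ by a factor of at least 4, with probability at least $1/2$. Its expectation thus falls to at most $5/8$ of its value, and

$$\langle Z(nT)\rangle\le(13/16)^nZ(0).$$

Since $13/16<4^{-1/7}$, Markov's inequality and the Borel–Cantelli lemma give $Z(nT)\le4^{-n/7}$ for all large $n$, almost surely. Hence $h_i(nT)\ge n\delta/7$.

The total gain of all cars equals $Lh_i$ up to a term bounded in time, so $\Delta\ge L\delta/(7TN)$. As $N\le2L/a$, this proves (2).

(b) Now let drivers dawdle. If all gains remain bounded, then $\Gamma=0$ by the argument of Box 1(c). Otherwise the outer surpluses vanish, and every lorry is passed infinitely often. By (6) and $\Gamma\le E(\infty)/\tau_0$, it suffices to exclude that some inner segment $i$ keeps a surplus for ever while $E>4\ell/a$ for ever.

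Infinitely often a car is found in $(X_i-a,X_i]$, in the segment $B$ alongside lorry $i$. Let $B$ extend from lorry $u$ to lorry $v$, so that $u<i$ and $v\ge i+2$. Condition on this car standing still. No car can then pass $X_i$, so the total gain during the standstill is at most $NL$.

Suppose that no other car is loose. Segments $u,\dots,v$ have total length at most $4\ell$ and so hold at most $4\ell/a$ vacancies. Hence some segment $k$ with $v<k<u+M$ has a vacancy. All cars of stretch $k$ occupy marked sites, and the last marked site of segment $k$ is empty. Thus stretch $k$ is deficient.

Let $k'\le k$ be the first deficient stretch after $i$. Stretch $k'-1$ is not empty, because it either is not deficient or contains the cars of segment $i$. The claim of Box 2(b) now applies to lorry $k'$. In its proof the standing car takes the place of the lorry at the rear of $B$, which is legitimate because it is at rest at least $G+a$ behind $X_{k'}$.

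So either another car is loose or the claim applies. As in Box 2(c), some car gains $\varepsilon$ in each period $2\tau$ with probability at least $q^2$. This can happen at most $NL/\varepsilon$ times. Therefore, during a standstill of length $4\tau(NL/\varepsilon+1)/q^2$, the surplus disappears or $E$ falls to $4\ell/a$ or less, with probability at least $1/2$.

Such a standstill has a probability bounded away from zero at each of infinitely many opportunities. The situation to be excluded thus has probability zero. ∎

---

**Box 4. Fluctuating lorries: proof of Theorem 2.**

The argument is a maximum principle, related to the no-passing property of driven elastic chains [17]. Positions $F_r$ and $H_r$ are now measured along the road.

(a) Let group $r$ consist of the outer segment in front of $F_r$ and the inner segments of run $r+1$. Its total length is $(F_{r+1}+H_{r+2})-(F_r+H_{r+1})$. Let $Y_r$ be this length minus $a$ for each car and each inner segment of the group.

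All headways are at least $a$, so a gap of length at least $G$ in the outer segment implies $Y_r\ge G$. The density condition of the theorem is equivalent to

$$\sum_{r=1}^RY_r=2L-a(N+M-R)\le R(G-a). \tag{7}$$

(b) Cars move from group $r-1$ to group $r$, or back, only by lane changes between $F_r$ and $H_{r+1}$. Let $Q_r$ be the net number that have moved forwards. We can choose constants $C_r$ such that

$$\psi_r=F_r+H_{r+1}+aQ_r-2Vt+C_r$$

satisfies $\psi_{r+1}-\psi_r=Y_r-(G-a)$ at all times. By (7), $\psi_{R+1}\le\psi_1$.

Neither the motion of the lorries nor a backward transfer raises any $\psi_r$. A forward transfer raises $\psi_r$ by $a$. It requires $Y_r\ge G$, however, so afterwards $\psi_r\le\psi_{r+1}$. Thus $\max_{1\le r\le R}\psi_r$ never increases.

(c) The lorries keep their order, so $F_r+H_{r+1}=2v_{\rm lorry}t+O(1)$. Each lap that a car gains on the lorries contributes one to $Q_r$, so $Q_r=N(v_{\rm car}-v_{\rm lorry})t/L+O(1)$. The bound on $\psi_r$ becomes

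$$\frac{aN}{L}(v_{\rm car}-v_{\rm lorry})\le2(V-v_{\rm lorry})+O(1/t).$$

With $N/L=2(1-f)\rho$, this is (5). ∎

---

**Box 5. Two members of the class.**

In both examples, a car changes lane when rule 3 allows it and its optimal velocity would be higher there, possibly after an independent exponential or geometric delay. This satisfies rule 4.

(a) *Continuous model.* Let a car with headway $d$ obey $\tau_1\dot v=U(d)-v$, starting with $v=V$. Here $U$ is Lipschitz and strictly increasing, with $U(a)=V$ and

$$U(d)-V\le\min\Big\{\frac{d-a}{4\tau_1},\,w\Big\}\quad(d\ge a),\qquad2\tau_1w\le b-a.$$

As long as $d\ge a$, we have $V\le v\le V+w$. If $v_+\ge V$ is the leader's speed, then $g=d-a-2\tau_1(v-V)$ satisfies

$$\dot g=v_++v-2U(d)\ge-g/(2\tau_1).$$

After a lane change, the two new headways are at least $b$, so they have $g\ge0$. The old follower's headway only grows. Hence $g\ge0$, and with it $d\ge a$, holds for ever.

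A loose car keeps $d\ge a+\varepsilon$ until it has gained $\varepsilon$. This takes at most the time $\tau_1+\varepsilon/[U(a+\varepsilon)-V]$, which verifies rule 2.

(b) *Cellular automaton.* In lattice units, take the acceleration law of ref. [1] with $\lambda=1$, so that the new velocity is $U(d)$. Let $U(a)=V$ and $V<U(d)\le V+d-a$ for $d>a$. Cars faster than $V$ slow down by one unit with probability $p<1$.

Headways then stay at least $a$, and a loose car gains a site in the next step with probability at least $1-p$. This verifies rule 2.

If $U\le V+a$ and each car also skips its gain and lane change independently in every step, with a fixed probability between 0 and 1, then the drivers dawdle.
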